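\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathabx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hol}{\mathcal{H}(\mathbb{D})}
\newcommand{\nm}[1]{\left\|#1\right\|}
\newcommand{\omg}{\widehat{\omega}}
\newcommand{\Apq}[2]{A^{#1,#2}_\omega}

\begin{document}

\title[The improved Hardy--Littlewood inequality]{A short proof of the improved Hardy--Littlewood inequality and of its application to analytic paraproducts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moreno and Pel\'aez recently sharpened the Hardy--Littlewood estimate of $M_q(r,f)$ by $M_p(\rho,f)$, putting in place of the latter an $\ell^q$-sum of $L^p$-norms over arcs of angular length about $\rho-r$. We prove their theorem in a few lines, for all $0<p<q\le\infty$ at once and with the constant $(1+4\pi)^{2/p}$. The point is that the Poisson kernel varies by a bounded factor on each arc. We also give a direct proof of their description of the bounded paraproducts between mixed norm spaces with doubling weights.
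\end{abstract}

\maketitle

\section{Introduction}

We write $\Hol$ for the set of analytic functions on the unit disc $\D$. The integral means of $f\in\Hol$ are
$$
M_p(r,f)=\left(\int_0^{2\pi}|f(re^{i\theta})|^p\,\frac{d\theta}{2\pi}\right)^{\frac1p},\quad 0<p<\infty,
\qquad M_\infty(r,f)=\max_{|z|=r}|f(z)|.
$$
They increase with $r$, and $f$ lies in the Hardy space $H^p$ when $\nm{f}_{H^p}=M_p(1,f)=\sup_{r<1}M_p(r,f)$ is finite. A classical theorem of Hardy and Littlewood \cite[Theorem~27]{HL} states that, for $0<p<q\le\infty$,
\begin{equation}\tag{HL}\label{HL}
M_q(r,f)\le \frac{C(p,q)}{(\rho-r)^{\frac1p-\frac1q}}\,M_p(\rho,f),\qquad 0\le r<\rho\le1.
\end{equation}

Moreno and Pel\'aez \cite{MP} discovered that $M_p(\rho,f)$ can be replaced here by a smaller quantity. For $N\in\N$ and $l=0,\dots,N-1$, set
$$
I_{N,l}=\left[\frac{2\pi l}{N},\frac{2\pi(l+1)}{N}\right],\qquad
\left(f_{[p]}(\rho)\right)_{N,l}=\left(\int_{I_{N,l}}|f(\rho e^{i\theta})|^p\,\frac{d\theta}{2\pi}\right)^{\frac1p},
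$$
and abbreviate
$$
\nm{f_{[p]}(\rho)}_{N,q}=\nm{\left\{\left(f_{[p]}(\rho)\right)_{N,l}\right\}_{l=0}^{N-1}}_{\ell^q}.
$$
Our main purpose is to give a short proof of their result \cite[Theorem~1.1]{MP}. We state it with the constant that our argument provides.

\begin{theorem}\label{th:main}
Let $0<p<q\le\infty$ and $0\le r<\rho\le1$, and let $N(r,\rho)$ be the integer part of $\frac1{\rho-r}$. If $f\in\Hol$, with $f\in H^p$ when $\rho=1$, then
\begin{equation}\label{eq:main}
M_q(r,f)\le\frac{(1+4\pi)^{\frac2p}}{(\rho-r)^{\frac1p-\frac1q}}\nm{f_{[p]}(\rho)}_{N(r,\rho),q}.
\end{equation}
In addition,
\begin{equation}\label{eq:smaller}
\nm{f_{[p]}(1)}_{N,q}\le\nm{f}_{H^p},\qquad f\in H^p,\ N\in\N,
\end{equation}
whereas
\begin{equation}\label{eq:strict}
\sup_{f\in H^p\setminus\{0\},\ N\in\N}\frac{\nm{f}_{H^p}}{\nm{f_{[p]}(1)}_{N,q}}=\infty.
\end{equation}
\end{theorem}

For $\rho=1$ and $f\notin H^p$, the right-hand side of \eqref{eq:main} has to be read as $\infty$, just as in \eqref{HL}. The convention in \cite{MP} does this only when $f$ lacks boundary values, but the proof there needs $f\in H^p$, see \cite[Lemma~2.2]{MP}. Boundary values alone are not enough. Indeed, $\exp\frac{1+z}{1-z}$ has modulus one almost everywhere on the circle, so the right-hand side of \eqref{eq:main} would stay bounded as $r\to1$, although this function belongs to no Hardy space.

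For $q<\infty$, the proof of \eqref{eq:main} in \cite{MP} passes through the radial maximal function and relies on the maximal theorem for amalgam spaces \cite{CHH}. For $q=\infty$ it estimates a Poisson integral arc by arc, using the decay of the kernel. Both cases need an extra covering argument when $\rho<\frac12$, and \eqref{eq:strict} is derived from a lemma on lacunary series and Blaschke factorization. We know of no other proof in the literature.

We start from the Poisson majorant of $|f|^p$, which is the standard route to \eqref{HL} and is the one taken in \cite{MP} for $q=\infty$. We then replace $|f|^p$ on each arc by its mean value. This changes the Poisson integral by at most a fixed factor, and \eqref{eq:main} follows because the Poisson integral is a contraction on $L^{q/p}$. The principle that convolution with a slowly varying kernel only sees local masses is an old one. It underlies Young's inequality for amalgams \cite{BS,FS}, though we use no result from that theory. As for \eqref{eq:strict}, the function $f\equiv1$ suffices.

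Theorem~\ref{th:main} was designed for the study of the analytic paraproducts
$$
T_gf(z)=\int_0^zf(\zeta)g'(\zeta)\,d\zeta,\qquad S_gf(z)=\int_0^zf'(\zeta)g(\zeta)\,d\zeta,\qquad M_gf=fg,
$$
and this application can be simplified as well. Let $\omega\ge0$ be integrable on $[0,1)$, with $\omg(r)=\int_r^1\omega>0$ for all $r<1$. The mixed norm space $\Apq{p}{q}$ is formed by the $f\in\Hol$ with
$$
\nm{f}_{\Apq{p}{q}}^q=\int_0^1M_p^q(r,f)\,\omega(r)\,dr<\infty.
$$
The weight is doubling, written $\omega\in\mathcal D$, if there are $C_1,C_2>1$ and an integer $K\ge2$ such that
\begin{equation}\label{eq:doubling}
C_1\,\omg\left(1-\frac{1-r}{K}\right)\le\omg(r)\le C_2\,\omg\left(\frac{1+r}{2}\right),\qquad 0\le r<1.
\end{equation}
Given $0<p,q,s,t<\infty$, we put $r_j=1-K^{-j}$ and
$$
\frac1{\tilde p}=\frac1s-\frac1p,\qquad \frac1{\tilde q}=\frac1t-\frac1q,\qquad
\frac1u=\max\left\{\frac1{\tilde p},0\right\},\qquad \frac1v=\max\left\{\frac1{\tilde q},0\right\}.
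$$
Thus $u$ and $v$ are the exponents denoted by $s(p/s)'$ and $t(q/t)'$ in \cite{MP}. The next statement is \cite[Theorem~1.2]{MP}.

\begin{theorem}\label{th:Tg}
Let $0<p,q,s,t<\infty$ and $g\in\Hol$, and let $\omega$ and $K$ satisfy \eqref{eq:doubling}. The following are equivalent:
\begin{itemize}
\item[(i)] $T_g$ maps $\Apq{p}{q}$ boundedly into $\Apq{s}{t}$;
\item[(ii)] the sequence $B_j=K^{j(\frac1p-1)}\omg(r_j)^{\frac1{\tilde q}}\big\|g'_{[s]}(r_{j-1})\big\|_{K^{j+2},u}$, $j\ge1$, is in $\ell^v$;
\item[(iii)] $\varrho(g)<\infty$, where
$$
\varrho(g)=\begin{cases}
\sup_{r<1}(1-r)^{1+\frac1{\tilde p}}\,\omg(r)^{\frac1{\tilde q}}M_\infty(r,g'), & p\le s,\ q\le t,\\[3pt]
\sup_{r<1}(1-r)\,\omg(r)^{\frac1{\tilde q}}M_{\tilde p}(r,g'), & s<p,\ q\le t,\\[3pt]
\left(\int_0^1(1-r)^{\tilde q(1+\frac1{\tilde p})}M_\infty^{\tilde q}(r,g')\,\omega(r)\,dr\right)^{\frac1{\tilde q}}, & p\le s,\ t<q,\\[3pt]
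\nm{g-g(0)}_{\Apq{\tilde p}{\tilde q}}, & s<p,\ t<q.
\end{cases}
$$
\end{itemize}
Furthermore, $\nm{T_g}\asymp\nm{B}_{\ell^v}\asymp\varrho(g)$.
\end{theorem}

The hard implication is (i)$\Rightarrow$(ii). In \cite{MP} it is proved by Luecking's method \cite{L}, with the atomic decomposition of \cite{PRS} and the inequalities of Khinchine and Kahane--Kalton. We keep Luecking's idea of averaging over signs, but use only one test function on each circle $|z|=r_j$. It is built by the familiar device of taking a power of a function with positive real part. The triangle inequality then handles the signs, and none of those three tools is required. For (ii)$\Rightarrow$(iii)$\Rightarrow$(i) we follow the ideas of \cite{MP}, treating the four cases together.

Section~\ref{sec:HL} contains the whole proof of Theorem~\ref{th:main}. Sections~\ref{sec:Carleson} and~\ref{sec:Tg} concern only the application. The notation $a\lesssim b$ means $a\le Cb$ with $C$ depending only on the exponents, $K$ and the weights, and $a\asymp b$ means $a\lesssim b\lesssim a$.

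\section{The improved Hardy--Littlewood inequality}\label{sec:HL}

For $|z|<\rho$ and $\varphi\in L^1(\frac{d\theta}{2\pi})$, let
$$
P_\rho(z,\theta)=\frac{\rho^2-|z|^2}{|\rho e^{i\theta}-z|^2},\qquad
P_\rho[\varphi](z)=\int_0^{2\pi}P_\rho(z,\theta)\varphi(\theta)\,\frac{d\theta}{2\pi}.
$$
We use two textbook facts, see \cite[Chapters~1 and~2]{D}. First, if $0<p<\infty$ and $f\in\Hol$, with $f\in H^p$ when $\rho=1$, then by subharmonicity
\begin{equation}\label{eq:majorant}
|f(z)|^p\le P_\rho\big[|f(\rho e^{i\cdot})|^p\big](z),\qquad |z|<\rho.
\end{equation}
Second, on the circle $|z|=r<\rho$ the Poisson integral is a convolution with a probability density, so
\begin{equation}\label{eq:contraction}
M_a(r,P_\rho[\varphi])\le\nm{\varphi}_{L^a(\frac{d\theta}{2\pi})},\qquad 1\le a\le\infty.
\end{equation}

\begin{proposition}\label{prop:HL}
Let $p,q,r,\rho$ and $f$ be as in Theorem~\ref{th:main}. For every integer $N\ge\frac1{2(\rho-r)}$,
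$$
M_q(r,f)\le(1+4\pi)^{\frac2p}\,N^{\frac1p-\frac1q}\nm{f_{[p]}(\rho)}_{N,q}.
$$
\end{proposition}

\begin{proof}
Let $\varphi(\theta)=|f(\rho e^{i\theta})|^p$, and let $\psi$ be the step function whose value on $I_{N,l}$ is the mean of $\varphi$ there, namely $N\left(f_{[p]}(\rho)\right)_{N,l}^p$. Fix $z$ with $|z|=r$. Since $\frac1N\le2(\rho-r)\le2|\rho e^{i\theta}-z|$, we have
$$
|\rho e^{i\tau}-z|\le|\rho e^{i\theta}-z|+\frac{2\pi}{N}\le(1+4\pi)|\rho e^{i\theta}-z|,\qquad \theta,\tau\in I_{N,l}.
$$
So on each $I_{N,l}$ the maximum of $P_\rho(z,\cdot)$ is at most $\kappa=(1+4\pi)^2$ times its minimum. The non-negative functions $\varphi$ and $\psi$ have the same integral over each $I_{N,l}$, and therefore \eqref{eq:majorant} gives
$$
|f(z)|^p\le P_\rho[\varphi](z)\le\kappa\,P_\rho[\psi](z).
$$
By \eqref{eq:contraction} with $a=q/p$,
\[
M_q^p(r,f)\le\kappa\nm{\psi}_{L^{q/p}(\frac{d\theta}{2\pi})}=\kappa\,N^{1-\frac pq}\nm{f_{[p]}(\rho)}_{N,q}^p.\qedhere
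\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
As $\frac1{\rho-r}\ge1$, we have $\frac1{2(\rho-r)}\le N(r,\rho)\le\frac1{\rho-r}$, so Proposition~\ref{prop:HL} yields \eqref{eq:main}. Since $\ell^q$-norms decrease with $q$,
$$
\nm{f_{[p]}(1)}_{N,q}\le\nm{f_{[p]}(1)}_{N,p}=\nm{f}_{H^p},
$$
which is \eqref{eq:smaller}. For $f\equiv1$ the quotient in \eqref{eq:strict} equals $N^{\frac1p-\frac1q}$, which is unbounded. \qed

\section{A Carleson type inequality}\label{sec:Carleson}

Fix an integer $K\ge2$, and recall that $r_j=1-K^{-j}$. Call a positive sequence $\alpha=\{\alpha_j\}_{j\ge1}$ \emph{admissible} if there are constants $\lambda,\Lambda$ with
\begin{equation}\label{eq:admissible}
1<\lambda\le\frac{\alpha_j}{\alpha_{j+1}}\le\Lambda,\qquad j\ge1,
\end{equation}
and put $\nm{f}_{p,q,\alpha}=\nm{\{\alpha_jM_p(r_j,f)\}_{j\ge1}}_{\ell^q}$. The following result plays the role of \cite[Proposition~3.3]{MP}.

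\begin{proposition}\label{prop:Carleson}
Let $0<p,q,s,t<\infty$ and $G\in\Hol$, and let $\alpha,\beta$ be admissible. Define
$$
C_G=\sup\left\{\nm{fG}_{s,t,\beta}: f\in\Hol,\ \nm{f}_{p,q,\alpha}\le1\right\}
$$
and, for $j\ge1$,
$$
B_j=\frac{\beta_j}{\alpha_j}K^{\frac jp}\nm{G_{[s]}(r_{j-1})}_{K^{j+2},u},\qquad
D_j=\frac{\beta_j}{\alpha_j}K^{j(\frac1p-\frac1s+\frac1u)}M_u(r_j,G).
$$
Then $C_G\asymp\nm{B}_{\ell^v}\asymp\nm{D}_{\ell^v}$.
\end{proposition}

We shall use H\"older's inequality with its case of equality: for a finite non-negative sequence $b$,
\begin{equation}\label{eq:Holder}
\max\left\{\nm{\{x_lb_l\}}_{\ell^s}: x_l\ge0,\ \nm{x}_{\ell^p}=1\right\}=\nm{b}_{\ell^u}.
\end{equation}
If $b\ne0$, the maximum is attained at a coordinate vector when $p\le s$, and at a multiple of $\{b_l^{u/p}\}$ when $s<p$. The same holds with $(q,t,v)$ in place of $(p,s,u)$. The test functions come from the next lemma.

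\begin{lemma}\label{le:test}
Let $0<p<\infty$, $j\ge1$ and $N=K^{j+2}$, and let $x_0,\dots,x_{N-1}\ge0$ satisfy $\sum_lx_l^p=1$. There is $f\in\Hol$ such that
\begin{align}
|f(r_{j-1}e^{i\theta})|&\gtrsim K^{\frac jp}x_l,\qquad \theta\in I_{N,l},\ 0\le l<N,\label{eq:big}\\
M_p(r_k,f)&\lesssim\exp(-K^{j-k-1}),\qquad k\ge1.\label{eq:small}
\end{align}
\end{lemma}

\begin{proof}
Let $h=(Nx_l^p)^{1/2}$ on $I_{N,l}$, so that $h$ has norm one in $L^2(\frac{d\theta}{2\pi})$, and let
$$
H(z)=\int_0^{2\pi}\frac{e^{i\tau}+z}{e^{i\tau}-z}\,h(\tau)\,\frac{d\tau}{2\pi}=\widehat h(0)+2\sum_{n\ge1}\widehat h(n)z^n.
$$
Then $\nm{H}_{H^2}\le2$ and $\operatorname{Re}H=P_1[h]>0$. We have $1-r_{j-1}=K^3/N$, and so $|e^{i\tau}-r_{j-1}e^{i\theta}|\le(K^3+2\pi)/N$ for $\theta,\tau\in I_{N,l}$. Keeping only the contribution of $I_{N,l}$ to $P_1[h]$, we obtain
$$
|H(r_{j-1}e^{i\theta})|\ge\frac{K^3}{(K^3+2\pi)^2}\,(Nx_l^p)^{\frac12},\qquad\theta\in I_{N,l}.
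$$
Take $f(z)=z^{m-1}H(z)^{2/p}$ with $m=K^{j-1}$. On $|z|=r_{j-1}=1-\frac1m$ the factor $z^{m-1}$ has modulus at least $1/e$, which gives \eqref{eq:big}. On $|z|=r_k$ its modulus is at most $\exp(1-K^{j-k-1})$. This gives \eqref{eq:small}, because $\|H^{2/p}\|_{H^p}\le2^{2/p}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:Carleson}]
\emph{Step 1: $\nm{D}_{\ell^v}\lesssim\nm{B}_{\ell^v}$.} Apply Proposition~\ref{prop:HL} to $G$, with exponents $s<u$, radii $r_j<r_{j+1}$ and $N=K^{j+4}$. Together with admissibility, it gives $D_j\lesssim B_{j+2}$.

\emph{Step 2: $C_G\lesssim\nm{D}_{\ell^v}$.} Let $m=\max\{p,s\}$, so that $\frac1m=\frac1s-\frac1u$. By H\"older's inequality and \eqref{HL} (or monotonicity of the means, if $m=p$),
$$
M_s(r_j,fG)\le M_m(r_j,f)M_u(r_j,G)\lesssim K^{j(\frac1p-\frac1m)}M_p(r_{j+1},f)M_u(r_j,G).
$$
Hence $\beta_jM_s(r_j,fG)\lesssim D_j\,\alpha_{j+1}M_p(r_{j+1},f)$. H\"older's inequality for sequences now yields $\nm{fG}_{s,t,\beta}\lesssim\nm{D}_{\ell^v}\nm{f}_{p,q,\alpha}$.

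\emph{Step 3: $\nm{B}_{\ell^v}\lesssim C_G$.} For each $j$, choose $x$ extremal in \eqref{eq:Holder} for $b_l=\left(G_{[s]}(r_{j-1})\right)_{K^{j+2},l}$, and let $f_j$ be the function given by Lemma~\ref{le:test}. By \eqref{eq:big},
\begin{equation}\label{eq:lower}
\frac{\beta_j}{\alpha_j}M_s(r_j,f_jG)\ge\frac{\beta_j}{\alpha_j}M_s(r_{j-1},f_jG)\gtrsim B_j.
\end{equation}
Given $a_1,\dots,a_J\ge0$ with $\nm{a}_{\ell^q}=1$ and signs $\varepsilon\in\{-1,1\}^J$, put
$$
F_\varepsilon=\sum_{j=1}^J\varepsilon_j\frac{a_j}{\alpha_j}f_j.
$$
Let $\sigma=\min\{1,p,q\}$. Since $M_p^\sigma(r,\cdot)$ is subadditive, \eqref{eq:admissible} and \eqref{eq:small} give
$$
\big(\alpha_kM_p(r_k,F_\varepsilon)\big)^\sigma\lesssim\sum_{j=1}^J\gamma_{j-k}^\sigma\,a_j^\sigma,
\qquad
\gamma_n=\begin{cases}\lambda^n,&n\le0,\\ \Lambda^n\exp(-K^{n-1}),&n\ge1.\end{cases}
$$
The sequence $\{\gamma_n^\sigma\}_{n\in\mathbb Z}$ is summable and $q/\sigma\ge1$. So Minkowski's inequality in $\ell^{q/\sigma}$ shows that $\nm{F_\varepsilon}_{p,q,\alpha}\lesssim1$.

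If $\varepsilon'$ is obtained from $\varepsilon$ by changing the $j$th sign, then $F_\varepsilon-F_{\varepsilon'}=\pm2a_jf_j/\alpha_j$. By \eqref{eq:lower} and the quasi-triangle inequality,
$$
(a_jB_j)^t\lesssim\beta_j^tM_s^t(r_j,F_\varepsilon G)+\beta_j^tM_s^t(r_j,F_{\varepsilon'}G).
$$
The two terms on the right have the same average over $\varepsilon$. Averaging, and then summing in $j$, we get
$$
\sum_{j=1}^J(a_jB_j)^t\lesssim2^{-J}\sum_\varepsilon\nm{F_\varepsilon G}_{s,t,\beta}^t\lesssim C_G^t.
$$
It remains to maximize over $a$ by means of \eqref{eq:Holder} and to let $J\to\infty$.
\end{proof}

\section{Proof of Theorem~\ref{th:Tg}}\label{sec:Tg}

We need a discrete form of the Littlewood--Paley formula for doubling weights. The formula is due to Pel\'aez and R\"atty\"a \cite{PR} for $p=q$, and it is stated for all $p,q$ in \cite{MP}. We include a proof to keep the argument self-contained.

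\begin{lemma}\label{le:LP}
Let $0<p,q<\infty$, let $\alpha$ be admissible, and put $\alpha'_j=K^{-j}\alpha_j$. Then $\nm{f}_{p,q,\alpha}\asymp\nm{f'}_{p,q,\alpha'}$ for all $f\in\Hol$ with $f(0)=0$.
\end{lemma}

\begin{proof}
For $F\in\Hol$ and $j\ge0$, let $F_j^*(\theta)$ be the maximum of $|F|$ on the closed disc with centre $r_je^{i\theta}$ and radius $r_{j+1}-r_j\asymp K^{-j}$. Let $U$ be the majorant of $|F|^p$ in \eqref{eq:majorant} for $\rho=r_{j+2}$. It is non-negative and harmonic on the concentric disc of radius $r_{j+2}-r_j=(1+\frac1K)(r_{j+1}-r_j)$. Harnack's inequality gives $F_j^*(\theta)^p\le(2K+1)U(r_je^{i\theta})$, and hence
\begin{equation}\label{eq:local}
\int_0^{2\pi}F_j^*(\theta)^p\,\frac{d\theta}{2\pi}\lesssim U(0)=M_p^p(r_{j+2},F).
\end{equation}

By Cauchy's estimate, $|f'(r_je^{i\theta})|\lesssim K^jf_j^*(\theta)$, so \eqref{eq:local} yields $\nm{f'}_{p,q,\alpha'}\lesssim\nm{f}_{p,q,\alpha}$.

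Conversely, integration along a radius gives $|f(r_ke^{i\theta})|\le\sum_{j=0}^{k-1}K^{-j}(f')_j^*(\theta)$. With $\sigma=\min\{1,p,q\}$, it follows from \eqref{eq:local} and \eqref{eq:admissible} that
$$
\big(\alpha_kM_p(r_k,f)\big)^\sigma\lesssim\sum_{j=0}^{k-1}\lambda^{(j-k)\sigma}\big(\alpha'_{j+2}M_p(r_{j+2},f')\big)^\sigma.
$$
Minkowski's inequality in $\ell^{q/\sigma}$ gives $\nm{f}_{p,q,\alpha}\lesssim\nm{f'}_{p,q,\alpha'}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Tg}]
Put $w_j=\omg(r_j)$. The first inequality in \eqref{eq:doubling}, and $K$ applications of the second, give $C_1\le w_j/w_{j+1}\le C_2^K$. So $\{w_j\}$ is admissible and $\int_{r_j}^{r_{j+1}}\omega=w_j-w_{j+1}\asymp w_j$. A non-decreasing function $\Phi\ge0$ is at most $\Phi(r_j)$ on $[r_{j-1},r_j]$ and at least $\Phi(r_j)$ on $[r_j,r_{j+1}]$. Consequently, for fixed real exponents $a,b$,
\begin{equation}\label{eq:discrete}
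\begin{split}
\int_0^1\Phi(r)(1-r)^a\omega(r)\,dr&\asymp\sum_{j\ge1}\Phi(r_j)K^{-ja}w_j,\\
\sup_{r<1}\Phi(r)(1-r)^a\omg(r)^b&\asymp\sup_{j\ge1}\Phi(r_j)K^{-ja}w_j^b.
\end{split}
\end{equation}

Apply Proposition~\ref{prop:Carleson} with $G=g'$, $\alpha_j=w_j^{1/q}$ and $\beta_j=K^{-j}w_j^{1/t}$. By \eqref{eq:discrete} and Lemma~\ref{le:LP},
$$
\nm{f}_{\Apq{p}{q}}\asymp\nm{f}_{p,q,\alpha},\qquad \nm{T_gf}_{\Apq{s}{t}}\asymp\nm{fg'}_{s,t,\beta},
$$
so $\nm{T_g}\asymp C_G\asymp\nm{B}_{\ell^v}\asymp\nm{D}_{\ell^v}$. Here $B$ is exactly the sequence in (ii), and
$$
D_j=\begin{cases}
K^{-j(1+\frac1{\tilde p})}\,w_j^{1/\tilde q}\,M_\infty(r_j,g'),&p\le s,\\[2pt]
K^{-j}\,w_j^{1/\tilde q}\,M_{\tilde p}(r_j,g'),&s<p.
\end{cases}
$$
Recall that $v=\infty$ if $q\le t$, and $v=\tilde q$ if $t<q$. Thus $\nm{D}_{\ell^v}\asymp\varrho(g)$ follows from \eqref{eq:discrete} in the first three cases of (iii), and from \eqref{eq:discrete} together with Lemma~\ref{le:LP} in the fourth.
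\end{proof}

The other two paraproducts correspond to $G=g$ in Proposition~\ref{prop:Carleson}. For $M_g$ one takes $\alpha_j=w_j^{1/q}$ and $\beta_j=w_j^{1/t}$. For $S_g$, which annihilates constants, Lemma~\ref{le:LP} multiplies both sequences by $K^{-j}$. The quotient $\beta_j/\alpha_j$ is the same in the two cases, so as operators from $\Apq{p}{q}$ to $\Apq{s}{t}$,
$$
\nm{M_g}\asymp\nm{S_g}\asymp\nm{\left\{K^{j(\frac1u-\frac1{\tilde p})}\,w_j^{1/\tilde q}\,M_u(r_j,g)\right\}_{j\ge1}}_{\ell^v}.
$$
In view of \eqref{eq:discrete}, this is the norm estimate of \cite[Theorem~1.4]{MP}.

\begin{thebibliography}{9}

\bibitem{BS} R.~C. Busby and H.~A. Smith, \emph{Product-convolution operators and mixed-norm spaces}, Trans. Amer. Math. Soc. \textbf{263} (1981), 309--341.

\bibitem{CHH} C.~Carton-Lebrun, H.~P. Heinig and S.~C. Hofmann, \emph{Integral operators on weighted amalgams}, Studia Math. \textbf{109} (1994), 133--157.

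\bibitem{D} P.~L. Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, New York, 1970.

\bibitem{FS} J.~J.~F. Fournier and J.~Stewart, \emph{Amalgams of $L^p$ and $\ell^q$}, Bull. Amer. Math. Soc. (N.S.) \textbf{13} (1985), 1--21.

\bibitem{HL} G.~H. Hardy and J.~E. Littlewood, \emph{Some properties of fractional integrals. II}, Math. Z. \textbf{34} (1932), 403--439.

\bibitem{L} D.~H. Luecking, \emph{Embedding theorems for spaces of analytic functions via Khinchine's inequality}, Michigan Math. J. \textbf{40} (1993), 333--358.

\bibitem{MP} \'A.~M. Moreno and J.~\'A. Pel\'aez, \emph{Improvement of a Hardy--Littlewood inequality and applications to the boundedness of analytic paraproducts on mixed norm spaces}, arXiv:2605.28080 (2026).

\bibitem{PR} J.~\'A. Pel\'aez and J.~R\"atty\"a, \emph{Bergman projection induced by radial weight}, Adv. Math. \textbf{391} (2021), 107950.

\bibitem{PRS} J.~\'A. Pel\'aez, J.~R\"atty\"a and K.~Sierra, \emph{Atomic decomposition and Carleson measures for weighted mixed norm spaces}, arXiv:1709.07239 (2017).

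\end{thebibliography}

\end{document}
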